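\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\ini}{\operatorname{in}}

\title[String polytopes and current algebras]{Newton-Okounkov polytopes and the Clebsch-Gordan rule for current algebras}
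\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex semisimple Lie algebra and $A$ any commutative algebra. We prove that the highest term valuation of a Schubert variety takes no new values when it is extended to functions on $A$-valued points. Every such function determines an element of the crystal $\B(\infty)$, whose left and right string lengths are bounded by those of the function. We deduce an exact selection rule. There exist integrable highest weight $\g\otimes A$-modules with prescribed highest weights and a nonzero invariant multilinear form if and only if the irreducible $\g$-modules with these highest weights have one. This holds in every Lie type and for any number of factors, with no dilation of the weights. In particular, couplings of simple modules over Yangians and quantum loop algebras obey the classical Clebsch-Gordan rule. We also show that string polytopes index the essential monomials of all global Weyl modules.
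\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Newton-Okounkov body of a polarized variety records the leading terms of the sections of its line bundle. For Schubert varieties these leading terms have a meaning in representation theory. Kaveh \cite{Kav} identified them with the string parameters of crystal elements, Fujita and Naito \cite{FN} did the same for the Kashiwara embedding, and Fujita and Oya \cite{FO} recovered both parametrizations from flags of Schubert subvarieties. The value semigroups obtained in this way are saturated: every lattice point of the cone comes from a crystal element. This suggests using the valuation as an existence tool. An object which is not a section may still have a leading term, and if its exponent lies in the cone, then a section with this exponent exists. We carry this out for matrix coefficients of modules over current algebras.

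Let $G$ be a connected, simply-connected semisimple group over $\C$, with Lie algebra $\g=\uu^-\oplus\mathfrak t\oplus\uu^+$ and Chevalley generators $e_i,f_i,h_i$, $i\in I$. Let $U^\pm$ be the subgroups with Lie algebras $\uu^\pm$. Throughout, $A$ is a nonzero commutative unital $\C$-algebra, on which no other condition is imposed. A reduced word $\ii=(i_1,\dots,i_r)$ for an element $w$ of the Weyl group gives the morphism
\[
y_\ii\colon \C^r\to U^-,\qquad (t_1,\dots,t_r)\mapsto \exp(t_1f_{i_1})\cdots\exp(t_rf_{i_r}),
\]
and hence a map $A^r\to U^-(A)$. For a complex-valued polynomial function $F$ on $U^-(A)$, put $F_\ii\coloneqq F\circ y_\ii$. Rescaling the $r$ arguments by complex numbers decomposes $F_\ii$ into multihomogeneous components. Let $\lead(F_\ii)\in\Z^r$ be the lexicographically largest multidegree that occurs. Let $\varepsilon_i(F)$ and $\varepsilon_i^*(F)$ be the degrees of $F$ under left and right translation by $\exp(f_i\otimes A)$; see Definition \ref{d:poly}. We write $\B_w(\infty)$ for the Demazure crystal and $\Phi_\ii$ for its string parametrization.

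\begin{thmA}
If $F_\ii\ne0$, then there is a unique $b\in\B_w(\infty)$ with $\Phi_\ii(b)=\lead(F_\ii)$. It satisfies $\varepsilon_i(b)\le\varepsilon_i(F)$ and $\varepsilon_i^*(b)\le\varepsilon_i^*(F)$ for all $i\in I$.
\end{thmA}

For $A=\C$ this follows from Kaveh's theorem. If $A$ has nilpotents, then $F$ can involve derivatives of any order, whose leading terms cancel in ways that have no counterpart in $\C[U^-]$. Theorem A says that these cancellations never lead out of the cone.

By a \emph{highest weight module} of weight $\lambda$ over $\g\otimes A$ we mean a module which is a sum of finite-dimensional $\g$-modules and is generated by a nonzero vector of weight $\lambda$ killed by $\uu^+\otimes A$. These are the nonzero quotients of the global Weyl module $W_A(\lambda)$ \cite{CP01,FL,CFK}. Such a module contains the irreducible $\g$-module $V(\lambda)$, and in general many others.

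\begin{thmB}
For dominant integral weights $\lambda_1,\dots,\lambda_n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $(V(\lambda_1)\otimes\cdots\otimes V(\lambda_n))^G\ne0$.
\item[(ii)] There are highest weight $\g\otimes A$-modules $M_j$ of weights $\lambda_j$ such that $M_1\otimes\cdots\otimes M_n$ has a nonzero $\g\otimes A$-invariant linear form.
\end{enumerate}
\end{thmB}

The form in (ii) is allowed to vanish on $V(\lambda_1)\otimes\cdots\otimes V(\lambda_n)$, so (i) cannot be obtained by restriction. The following consequences are stated precisely in Corollaries \ref{c:mono}, \ref{c:quantum} and \ref{c:tensor}.

\begin{coro}
The following hold in every Lie type.
\begin{enumerate}
\item The essential exponents of the monomials $(f_{i_1}\otimes A)^{a_1}\cdots(f_{i_r}\otimes A)^{a_r}$ on $W_A(\lambda)$ are the lattice points of the string polytope. In particular they do not depend on $A$.
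\item Let $L,L_1,\dots,L_n$ be finite-dimensional simple modules of highest weights $\nu,\lambda_1,\dots,\lambda_n$ over the Yangian of $\g$, or over its quantum loop algebra with spectral parameters in $\C^\times q^{\Z}$. If $L$ is a quotient or a submodule of $L_1\otimes\cdots\otimes L_n$, then $V(\nu)$ occurs in $V(\lambda_1)\otimes\cdots\otimes V(\lambda_n)$.
\item If a dominant line bundle on $(G/B)^n$ admits a nonzero invariant horizontal covariant tensor field with values in it, then it has a nonzero invariant section.
\end{enumerate}
\end{coro}

These statements hold at the given weights. Stability arguments see the weights only up to a common dilation, and a dilation cannot be removed in general. For example, $\mathfrak{so}_5$ has an invariant in $V(2\varpi_1)^{\otimes3}$ but none in $V(\varpi_1)^{\otimes3}$, although $\varpi_1$ lies in the root lattice. Kapovich and Millson \cite{KM} conjectured that in simply-laced types a dilation can be removed whenever the sum of the weights lies in the root lattice. This is proved in type $A$ in \cite{KT} and in type $D$ in the preprint \cite{OAI}. We do not prove the conjecture in type $E$. Our results show only that it suffices to construct an invariant over some algebra $A$, or an invariant tensor field. No saturation theorem for tensor products is used below.

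We now describe the closest earlier work. For fundamental weights in simply-laced types, the Clebsch-Gordan property of couplings was observed in affine Toda theory \cite{BCDS}, where the couplings are governed by Dorey's rule \cite{Dor}. Chari and Pressley \cite{CP96} related that rule to homomorphisms between fundamental Yangian modules. Part (2) of the Corollary covers simple modules of arbitrary highest weight. For $\g=\mathfrak{sl}_n$ and $A=\C[t]$, Chari and Loktev \cite{CL} constructed monomial bases of local Weyl modules, whose shapes are Gelfand-Tsetlin patterns \cite{RRV}. Part (1) determines the analogous shapes for all $\g$, $\ii$ and $A$, but it does not give a basis within each shape.

The proof combines two known ideas. A saturated, finitely generated value semigroup gives a degeneration to a normal toric variety \cite{Cal,And}, and the weights of differential forms on such a variety lie in its cone \cite{Dan}. We replace the degeneration by a formal change of coordinates, one for each facet of the cone. This treats all algebras $A$ at once, and it allows each inequality in Theorem A to be proved separately.

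Section 2 collects what we need about string cones. Section 3 constructs the formal coordinates. Theorem A is proved in Section 4, and Theorem B and its consequences in Section 5.

\section{String cones and upper global bases}

We order $\Z^d$ lexicographically, comparing first coordinates first. For a nonzero polynomial $g$, let $\lead(g)$ be its largest exponent; this is the negative of the valuation $v^{\rm high}$ of \cite{FO}. For $g\in\C[U^-]$, put $g_\ii\coloneqq g\circ y_\ii\in\C[t_1,\dots,t_r]$. Let $\varepsilon_i(g)$ and $\varepsilon_i^*(g)$ be the degrees in $s$ of the functions $(s,u)\mapsto g(\exp(sf_i)u)$ and $(s,u)\mapsto g(u\exp(sf_i))$, respectively. The letter $\epsilon$ always stands for one of the $\varepsilon_i$, $\varepsilon_i^*$. The simple roots are denoted by $\alpha_i$, and the longest element of the Weyl group by $w_0$.

Let $\{G^{\rm up}(b)\mid b\in\B(\infty)\}$ be the upper global basis of $\C[U^-]$. For $b\in\B_w(\infty)$, the string parameter $\Phi_\ii(b)=(a_1,\dots,a_r)$ is defined by
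\[
a_k\coloneqq\varepsilon_{i_k}(\tilde e_{i_{k-1}}^{a_{k-1}}\cdots\tilde e_{i_1}^{a_1}b).
\]
One has $b=\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_r}^{a_r}b_\infty$, so $\Phi_\ii$ is injective and $\wt(b)=-\sum_k a_k\alpha_{i_k}$. We call a function on $\R^r$ \emph{tropical} if it is built from integral linear forms by addition, subtraction and taking maxima.

\begin{prop}[{See \cite{Kas93,Kav,Lit,BZ} and \cite[Section 3]{FO}}]\label{p:known}
The following hold.
\begin{enumerate}
\item The $G^{\rm up}(b)$ with $\epsilon(b)\le k$ form a basis of $\{g\in\C[U^-]\mid\epsilon(g)\le k\}$.
\item If $b\notin\B_w(\infty)$, then $G^{\rm up}(b)_\ii=0$. If $b\in\B_w(\infty)$, then $G^{\rm up}(b)_\ii$ is a homogeneous polynomial with largest exponent $\Phi_\ii(b)$.
\item There is an $r$-dimensional rational polyhedral cone $C_\ii\subset\R^r$ with $\Phi_\ii(\B_w(\infty))=C_\ii\cap\Z^r$. The lattice points of the string polytope $\Delta_\ii^{(\lambda,w)}$ are the $\Phi_\ii(b)$ such that $\varepsilon_i^*(b)\le\langle\lambda,h_i\rangle$ for all $i$.
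\item If $\Phi_\ii(b)=(a_1,\dots,a_r)$, then $\varepsilon_i^*(b)$ is the maximum of $0$ and the numbers $a_k+\sum_{l>k}\langle\alpha_{i_l},h_i\rangle a_l$ with $i_k=i$.
\item For two reduced words for $w_0$, the string parameters for one are tropical functions of the string parameters for the other.
\item The multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$ is the number of $b\in\B(\infty)$ of weight $\nu-\lambda-\mu$ such that $\varepsilon_i(b)\le\langle\lambda,h_i\rangle$ and $\varepsilon_i^*(b)\le\langle\mu,h_i\rangle$ for all $i$.
\end{enumerate}
\end{prop}

Fix $\ii$ and $\epsilon$. Put $d\coloneqq r+1$, and let $\mathbf e_d\in\Z^d$ be the last unit vector. We consider the Rees algebra
\begin{equation}\label{e:rees}
R\coloneqq\bigoplus_{k\ge0}\{g_\ii\mid g\in\C[U^-],\ \epsilon(g)\le k\}\,t_d^k\ \subset\ \C[t_1,\dots,t_d]
\end{equation}
and its semigroup $\Gamma\coloneqq\lead(R\setminus\{0\})$. Note that $t_d\in R$. By Proposition \ref{p:known} (1) and (2), the elements $G^{\rm up}(b)_\ii t_d^k$ with $b\in\B_w(\infty)$ and $k\ge\epsilon(b)$ form a basis of $R$. They are homogeneous for the total degree and have distinct largest exponents. Therefore
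\begin{equation}\label{e:gamma}
\Gamma=\{(\Phi_\ii(b),k)\mid b\in\B_w(\infty),\ k\in\Z,\ k\ge\epsilon(b)\}.
\end{equation}

\begin{lem}\label{l:cone}
There is a $d$-dimensional rational polyhedral cone $C$ with $\Gamma=C\cap\Z^d$. The primitive inward normal $\ell\colon\Z^d\to\Z$ of any facet of $C$ satisfies $\ell(\mathbf e_d)\in\{0,1\}$.
\end{lem}

\begin{proof}
We first find a tropical function $\tau$ with $\epsilon=\tau\circ\Phi_\ii$. For $\epsilon=\varepsilon_i^*$, use Proposition \ref{p:known} (4). For $\epsilon=\varepsilon_i$, extend $\ii$ on the right to a reduced word for $w_0$, which appends zeros to $\Phi_\ii(b)$. The number $\varepsilon_i(b)$ is the first string parameter of $b$ for a reduced word for $w_0$ beginning with $i$, so Proposition \ref{p:known} (5) applies.

The cone $C_\ii$ is a finite union of $r$-dimensional rational polyhedral cones, on each of which $\tau$ agrees with an integral linear form. Hence
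\[
C\coloneqq\{(\ba,k)\in C_\ii\times\R\mid k\ge\tau(\ba)\}
\]
is a closed cone in which the rational points are dense. Its set of lattice points is $\Gamma$, which is closed under addition. It follows that $C$ is convex. Thus $\tau$ is convex on $C_\ii$, and it is the maximum of its linear pieces $\tau_1,\dots,\tau_p$. The cone $C$ is then cut out by the inequalities of $C_\ii$ and the inequalities $k-\tau_j(\ba)\ge0$. This proves both assertions.
\end{proof}

\section{Formal coordinates along a facet}

We keep $R$, $\Gamma$ and $C$ as above. Let $\omega\colon\Z^d\to\Z$ be a linear form. For a commutative ring $K$, let $K\{t\}$ be the ring of formal sums $\sum_{m\in\Z^d}c_mt^m$, $c_m\in K$, such that for every integer $n$ only finitely many $m$ satisfy $c_m\ne0$ and $\omega(m)\ge n$. The \emph{support} of such a sum is the set of $m$ with $c_m\neq0$. Its \emph{$\omega$-degree} is the maximum of $\omega$ on the support. Its \emph{initial form} $\ini(\cdot)$ is the sum of the terms at which this maximum is attained.

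A series of elements whose $\omega$-degrees tend to $-\infty$ converges in $K\{t\}$. In particular, an element with initial form $t^m$ is invertible. On $\C\{t\}$ the map $\ini$ is multiplicative.

The first step is the usual approximation of a term order by a weight; compare \cite{CHV}.

\begin{lem}\label{l:weight}
For every finite set $\Sigma\subset\Z^d$ there is a linear form $\omega$ with the following properties.
\begin{enumerate}
\item $\omega$ is strictly increasing on $\Sigma$ for the lexicographic order.
\item Every $t^m$ with $m\in\Gamma$ is the initial form of an element of $R$.
\item The initial form of every nonzero element of $R$ has support in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{l:cone} and Gordan's lemma, there are finitely many homogeneous $g_j\in R$ with leading coefficient $1$ whose largest exponents generate $\Gamma$. Put $\omega(m)\coloneqq\sum_k n^{d-k}m_k$. For large $n$, property (1) holds and $\ini(g_j)=t^{\lead(g_j)}$ for all $j$. Products of the $g_j$ give (2).

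Let $R_p$ be the part of $R$ of total degree $p$. The span of the initial forms of its elements is the associated graded space of $R_p$ for the filtration by $\omega$-degree, so it has dimension $\dim R_p$. This span contains the monomials $t^m$ of total degree $p$ with $m\in\Gamma$. There are $\dim R_p$ of these, so they form a basis of the span. The initial form of an arbitrary element of $R$ is a sum of initial forms of homogeneous elements, which gives (3).
\end{proof}

The next proposition shows that, after a change of coordinates, a facet inequality holds for all terms of all elements of $R$, and not just for the leading terms.

\begin{prop}\label{p:straight}
Let $\omega$ satisfy {\rm (2)} and {\rm (3)} of Lemma \ref{l:weight}, and let $\ell$ be the primitive inward normal of a facet of $C$. There are $p_1,\dots,p_d\in\C\{t\}$ with $\ini(p_k)=t_k$ for all $k$ and $p_d=t_d$, such that $g(p_1,\dots,p_d)$ has support in the half-space $\{\ell\ge0\}$ for every $g\in R$.
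\end{prop}

\begin{proof}
Let $H$ be the set of $h\in R$ whose initial form is a monomial $t^n$ with $\ell(n)=0$. It is multiplicatively closed and consists of units of $\C\{t\}$. Put $R'\coloneqq H^{-1}R\subset\C\{t\}$. By Lemma \ref{l:weight} (3),
\begin{equation}\label{e:init}
\ini(g)\ \text{has support in}\ \{\ell\ge0\}\ \text{for every nonzero}\ g\in R'.
\end{equation}

Conversely, let $m\in\Z^d$ satisfy $\ell(m)\ge0$. Take a lattice point in the relative interior of the facet. The inward normals of all other facets are positive at this point, so a large multiple $n$ of it satisfies $m+n\in C$. Since $\Gamma=C\cap\Z^d$, Lemma \ref{l:weight} (2) gives $g\in R$ and $h\in H$ with $\ini(g)=t^{m+n}$ and $\ini(h)=t^n$. Hence $g/h\in R'$ has initial form $t^m$. If $\ell(m)=0$, then $g\in H$, and $g/h$ is a unit of $R'$.

Choose a basis $m_1,\dots,m_d$ of $\Z^d$ with $\ell(m_1)=1$ and $\ell(m_j)=0$ for $j\ge2$. Since $\ell(\mathbf e_d)\in\{0,1\}$, we may arrange that $\mathbf e_d$ is one of the basis vectors. Choose $\sigma_j\in R'$ with $\ini(\sigma_j)=t^{m_j}$, such that $\sigma_j$ is a unit of $R'$ for $j\ge2$. For the basis vector $\mathbf e_d$ we choose the element $t_d$. This is permitted, because $t_d\in R$, and $t_d\in H$ when $\ell(\mathbf e_d)=0$.

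For $m=\sum_j n_jm_j$, put $\sigma^m\coloneqq\prod_j\sigma_j^{n_j}$. Then $\ini(\sigma^m)=t^m$, and
\[
\psi\Bigl(\sum_m c_mt^m\Bigr)\coloneqq\sum_m c_m\sigma^m
\]
defines an algebra endomorphism of $\C\{t\}$ which preserves initial forms and fixes $t_d$. In particular $\psi$ is injective. Moreover, $\psi(t^m)\in R'$ whenever $\ell(m)\ge0$.

Given $g\in\C\{t\}$, put $g_0\coloneqq g$ and $g_{j+1}\coloneqq g_j-\psi(\ini(g_j))$, where $\ini(0)=0$. The $\omega$-degree of $g_j$ decreases strictly as long as $g_j\ne0$. Therefore
\[
g=\psi\Bigl(\sum_{j\ge0}\ini(g_j)\Bigr),
\]
and $\psi$ is an automorphism. If $g\in R'$, then \eqref{e:init} shows by induction that all $g_j$ lie in $R'$. Hence $\psi^{-1}(g)$ has support in $\{\ell\ge0\}$.

Put $p_k\coloneqq\psi^{-1}(t_k)$. For a polynomial $g$ we have $g(p_1,\dots,p_d)=\psi^{-1}(g)$, so these elements have the required properties.
\end{proof}

\section{Main result}

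\begin{defi}\label{d:poly}
A \emph{polynomial function} on $A^r$ is a function $A^r\to\C$ which is a finite sum of functions of the form
\begin{equation}\label{e:poly}
x\mapsto\phi(g_1(x),\dots,g_n(x)),
\end{equation}
where $n\ge0$, the $g_j$ lie in $\C[t_1,\dots,t_r]$, and $\phi\colon A^n\to\C$ is $\C$-multilinear. Polynomial functions on $U^-(A)$ are defined in the same way, with $g_j\in\C[U^-]$. For a nonzero polynomial function $F$ on $U^-(A)$, let $\varepsilon_i(F)$ and $\varepsilon_i^*(F)$ be the maxima, over $u\in U^-(A)$ and $x\in A$, of the degrees in $s\in\C$ of
\[
F(\exp(f_i\otimes sx)\,u)\quad\text{and}\quad F(u\exp(f_i\otimes sx)),
\]
respectively.
\end{defi}

Products in $A$ can be absorbed into $\phi$. Hence we may always take the $g_j$ in \eqref{e:poly} from a chosen set of generators of the coordinate ring. In particular, a polynomial function $F$ on $A^r$ is uniquely a finite sum $\sum_m F_m$, where $F_m$ is a sum of terms in which the coordinate $x_k$ occurs as an argument exactly $m_k$ times. For $F\ne0$, let $\lead(F)$ be the largest $m$ with $F_m\ne0$.

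We restate Theorem A.

\begin{thm}\label{t:main}
Let $\ii$ be a reduced word for $w$, and let $F$ be a polynomial function on $U^-(A)$ with $F_\ii\ne0$. Then $\lead(F_\ii)=\Phi_\ii(b)$ for a unique $b\in\B_w(\infty)$, and
\[
\varepsilon_i(b)\le\varepsilon_i(F),\qquad\varepsilon_i^*(b)\le\varepsilon_i^*(F)\qquad\text{for all}\ i\in I.
\]
\end{thm}

We first explain what this says about modules. Let $M$ be a highest weight $\g\otimes A$-module of weight $\lambda$. By the PBW theorem, $M=U(\uu^-\otimes A)M_\lambda$. The set of weights of $M$ is invariant under the Weyl group and bounded above by $\lambda$. It is therefore finite, and
\begin{equation}\label{e:nil}
(f_i\otimes A)^{\langle\lambda,h_i\rangle+1}M_\lambda=0.
\end{equation}
The group $U^-(A)=\exp(\uu^-\otimes A)$ acts on $M$, and the vectors $uv$ with $u\in U^-(A)$ and $v\in M_\lambda$ span $M$. Expanding the exponential shows that $u\mapsto\xi(uv)$ is a polynomial function for every linear form $\xi$ on $M$.

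For $\ba\in\Z_{\ge0}^r$, let $M^\ba$ be the span of $(f_{i_1}\otimes A)^{a_1}\cdots(f_{i_r}\otimes A)^{a_r}M_\lambda$. We call $\ba$ \emph{essential} for $M$ if $M^\ba$ is not contained in $\sum_{\ba'>\ba}M^{\ba'}$.

\begin{cor}\label{c:mono}
Every essential exponent of a highest weight module of weight $\lambda$ lies in $\Delta_\ii^{(\lambda,w)}$. The set of essential exponents of $W_A(\lambda)$ is $\Delta_\ii^{(\lambda,w)}\cap\Z^r$.
\end{cor}

\begin{proof}
Let $\ba$ be essential. Choose a linear form $\xi$ which vanishes on $M^{\ba'}$ for all $\ba'>\ba$, but not on $M^\ba$. Each $f_i\otimes A$ is abelian. By polarization, $M^\ba$ is spanned by the vectors
\[
(f_{i_1}\otimes x_1)^{a_1}\cdots(f_{i_r}\otimes x_r)^{a_r}v,\qquad x_k\in A,\ v\in M_\lambda.
\]
For a suitable $v$, the function $F(u)\coloneqq\xi(uv)$ therefore satisfies $\lead(F_\ii)=\ba$. By \eqref{e:nil} we have $\varepsilon_i^*(F)\le\langle\lambda,h_i\rangle$. Theorem \ref{t:main} and Proposition \ref{p:known} (3) give the first assertion.

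For the converse we may assume $\lambda\ne0$. If $\varepsilon_i^*(b)\le\langle\lambda,h_i\rangle$ for all $i$, then $G^{\rm up}(b)$ is a matrix coefficient $u\mapsto\xi(uv_\lambda)$ of $V(\lambda)$; see \cite[Section 3]{FO}. By Proposition \ref{p:known} (2), every lattice point of the polytope is then essential for the $\g$-module $V(\lambda)$. Hence it is essential for $V(\lambda)\otimes A$, and also for $W_A(\lambda)$, which maps onto this module.
\end{proof}

To prove the theorem we evaluate polynomial functions on formal series. Let $s$ be an indeterminate, and put $\widehat A\coloneqq A[[s]]\{t\}$ and $\widehat\C\coloneqq\C[[s]]\{t\}$. A multilinear form $\phi\colon A^n\to\C$ extends to a map $\widehat A^n\to\widehat\C$ by the rule
\[
\phi(x_1s^{j_1}t^{m_1},\dots,x_ns^{j_n}t^{m_n})\coloneqq\phi(x_1,\dots,x_n)\,s^{j_1+\dots+j_n}\,t^{m_1+\dots+m_n}.
\]
Each coefficient of the result is a finite sum. The extension is multilinear over $\C[t_1^{\pm1},\dots,t_d^{\pm1}]$. The support of its value lies in the sum of the supports of its arguments. Thus an expression of a polynomial function $F$ on $A^r$ by terms \eqref{e:poly} defines a value $F(P)\in\widehat\C$ for $P\in\widehat A^r$.

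\begin{lem}\label{l:eval}
The value $F(P)$ depends only on the function $F$, and not on its expression.
\end{lem}

\begin{proof}
Take an expression of the zero function. The coefficient of a given monomial $s^jt^m$ in its value does not change if we discard from $P$ all terms of sufficiently high degree in $s$ or of sufficiently low $\omega$-degree. So we may assume that the entries of $P$ lie in $A\otimes\C[s,t_1^{\pm1},\dots,t_d^{\pm1}]$. The value is then a Laurent polynomial with complex coefficients. It vanishes at every point of $\C\times(\C^\times)^d$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $\ba\coloneqq\lead(F_\ii)$. Fix $\epsilon\in\{\varepsilon_i,\varepsilon_i^*\}$, and put $k\coloneqq\epsilon(F)$. Let $R$, $\Gamma$ and $C$ be attached to $\ii$ and $\epsilon$ as in Section 2. By \eqref{e:gamma} and the injectivity of $\Phi_\ii$, it suffices to prove that $(\ba,k)\in\Gamma$ for each choice of $\epsilon$. By Lemma \ref{l:cone}, it is enough to show that
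\begin{equation}\label{e:goal}
\ell(\ba,k)\ge0
\end{equation}
for the primitive inward normal $\ell$ of each facet of $C$.

\smallskip
\emph{Step 1: an expression for $F$.} Let $U'\subset U^-$ be the product of the root subgroups other than the one for $-\alpha_i$. It is an affine space. Write the elements of $U^-$ as $\exp(zf_i)u'$ if $\epsilon=\varepsilon_i$, and as $u'\exp(zf_i)$ if $\epsilon=\varepsilon_i^*$, where $u'\in U'$. This gives $\C[U^-]=\C[z]\otimes\C[U']$, with $\epsilon(z)=1$ and $\epsilon=0$ on $\C[U']\setminus\{0\}$.

Express $F$ by terms whose arguments are $z$ or elements of $\C[U']$. Let $F^{(j)}$ be the sum of the terms in which $z$ occurs exactly $j$ times. It is the component of $F$ of degree $j$ for the rescaling of $z$ by complex numbers. By the definition of $k$, the function $F^{(j)}$ vanishes for $j>k$. Hence $F_\ii$ is a finite sum of terms
\begin{equation}\label{e:terms}
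\phi(\underbrace{z_\ii,\dots,z_\ii}_{j},g_1,\dots,g_n),\qquad j\le k,
\end{equation}
where the $g_l$ are pullbacks of elements of $\C[U']$. By \eqref{e:rees}, the polynomials $t_d$, $t_dz_\ii$ and $g_l$ all lie in $R$.

\smallskip
\emph{Step 2: a formal point.} Write $F_\ii=\sum_m F_m$ as above. Choose $x\in A^r$ with $F_\ba(x)\ne0$, and put
\[
c_l\coloneqq1+s(x_l-1)\quad(1\le l\le r),\qquad c_d\coloneqq1.
\]
These are units of $A[[s]]$. The element $F_\ba(c_1,\dots,c_r)$ is a polynomial in $s$ whose value at $s=1$ is $F_\ba(x)$, so it is nonzero.

Choose $\omega$ by Lemma \ref{l:weight} for the set $\Sigma=\{(m,k)\mid F_m\ne0\}$. Choose $p_1,\dots,p_d$ by Proposition \ref{p:straight}. The rule $t^m\mapsto c^mt^m$ defines a ring homomorphism $\theta\colon\C\{t\}\to\widehat A$, which preserves supports. Put $P_l\coloneqq\theta(p_l)$ and $P\coloneqq(P_1,\dots,P_r)$. Then:
\begin{enumerate}
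\item[(a)] $\ini(P_l)=c_lt_l$ for all $l$, and $P_d=t_d$;
\item[(b)] for every $g\in R$, the element $g(P,t_d)=\theta(g(p_1,\dots,p_d))$ has support in $\{\ell\ge0\}$.
\end{enumerate}

\smallskip
\emph{Step 3: two evaluations.} By Lemma \ref{l:eval}, we may compute $t_d^kF_\ii(P)$ from either expression of $F_\ii$. The term \eqref{e:terms} contributes
\[
t_d^{k-j}\,\phi\bigl(t_dz_\ii(P),\dots,t_dz_\ii(P),g_1(P),\dots,g_n(P)\bigr).
\]
By (b), the factor $t_d^{k-j}$ and all the arguments have support in $\{\ell\ge0\}$. Hence so does $t_d^kF_\ii(P)$.

On the other hand, (a) shows that $t_d^kF_m(P)$ equals $F_m(c_1,\dots,c_r)\,t^{(m,k)}$ plus terms of $\omega$-degree less than $\omega(m,k)$. If $F_m\ne0$ and $m\ne\ba$, then $\omega(m,k)<\omega(\ba,k)$. So the coefficient of $t^{(\ba,k)}$ in $t_d^kF_\ii(P)$ is $F_\ba(c_1,\dots,c_r)$, which is nonzero. Thus $(\ba,k)$ lies in the support, and \eqref{e:goal} follows.
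\end{proof}

\begin{rem}
For a general subalgebra of a polynomial ring, new exponents do appear over $A$. Let $g=t^2$ and $h=t^3+t$. The algebra $\C[g,h]$ has no element of degree $1$, since it does not separate the points $\pm\sqrt{-1}$. Nevertheless
\[
dt=dh-\tfrac34(3h\,dg-2g\,dh).
\]
Over the dual numbers, the right side is a sum of terms \eqref{e:poly} with arguments $g$ and $h$, and its degree is $1$. For string cones this behaviour is excluded by the equality $\Gamma=C\cap\Z^d$.
\end{rem}

\section{Tensor products}

In this section $\ii$ is a reduced word for $w_0$, so that $y_\ii$ is birational.

\begin{lem}\label{l:dense}
If $F$ is a nonzero polynomial function on $U^-(A)$, then $F_\ii\ne0$.
\end{lem}

\begin{proof}
Identify $U^-$ with an affine space. Choose $u_0\in U^-(\C)$ at which the rational inverse of $y_\ii$ is regular, and $u\in U^-(A)$ with $F(u)\ne0$. Put $u(s)\coloneqq u_0+s(u-u_0)$. A polynomial which does not vanish at $u_0$ takes an invertible value in $A[[s]]$ at $u(s)$. So we can apply the inverse of $y_\ii$ to $u(s)$, and we obtain $P\in A[[s]]^r$ with $y_\ii(P)=u(s)$. Then $F_\ii(P)=F(u(s))$ is a polynomial in $s$ which does not vanish at $s=1$. By Lemma \ref{l:eval}, $F_\ii\ne0$.
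\end{proof}

\begin{prop}\label{p:two}
Let $M$ and $M'$ be highest weight $\g\otimes A$-modules of weights $\lambda$ and $\mu$. If $\nu$ is a maximal weight of a nonzero quotient module of $M\otimes M'$, then $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$.
\end{prop}

\begin{proof}
Take a nonzero linear form on the $\nu$-weight space of the quotient. Extend it by zero to the other weight spaces, and pull it back to a form $\xi$ on $M\otimes M'$. Since $\nu$ is maximal, $\xi$ vanishes on $(\uu^-\otimes A)(M\otimes M')$. Hence it is $U^-(A)$-invariant.

The subspace $M_\lambda\otimes M'$ generates $M\otimes M'$ under $U^-(A)$, so $\xi$ does not vanish on it. Thus there are $v\in M_\lambda$ and $v'\in M'_\mu$ such that the polynomial function
\[
F(u)\coloneqq\xi(v\otimes uv')
\]
is nonzero. By \eqref{e:nil} for $M'$, we have $\varepsilon_i^*(F)\le\langle\mu,h_i\rangle$. The invariance of $\xi$ gives
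\[
F(\exp(f_i\otimes sx)\,u)=\xi\bigl(\exp(-f_i\otimes sx)v\otimes uv'\bigr).
\]
So \eqref{e:nil} for $M$ gives $\varepsilon_i(F)\le\langle\lambda,h_i\rangle$.

By Lemma \ref{l:dense}, Theorem \ref{t:main} applies to $F$. It gives $b\in\B(\infty)$ with $\Phi_\ii(b)=\lead(F_\ii)$, such that $\varepsilon_i(b)\le\langle\lambda,h_i\rangle$ and $\varepsilon_i^*(b)\le\langle\mu,h_i\rangle$ for all $i$. Since $\xi$ is supported in weight $\nu$, every multidegree $m$ occurring in $F_\ii$ satisfies $\lambda+\mu-\sum_k m_k\alpha_{i_k}=\nu$. Therefore $\wt(b)=\nu-\lambda-\mu$. The claim now follows from Proposition \ref{p:known} (6).
\end{proof}

\begin{proof}[Proof of Theorem B]
Assume (i), and let $\beta_0$ be a nonzero invariant form on $\bigotimes_j V(\lambda_j)$. Choose a linear form $\chi$ on $A$ with $\chi(1)=1$. The form
\[
\textstyle\bigotimes_j(v_j\otimes x_j)\mapsto\beta_0(v_1\otimes\cdots\otimes v_n)\,\chi(x_1\cdots x_n)
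\]
on $\bigotimes_j(V(\lambda_j)\otimes A)$ is $\g\otimes A$-invariant. Its restriction to the tensor product of the submodules generated by the $V(\lambda_j)\otimes1$ is nonzero. This proves (ii).

Now let $\beta$ be a form as in (ii). We prove (i) by induction on $n$. If $n=1$, then $\beta$ is nonzero on the weight space of weight $\lambda_1$, because this space generates $M_1$ under $\uu^-\otimes A$. Invariance under $\mathfrak t$ gives $\lambda_1=0$.

Let $n\ge2$. The set
\[
K\coloneqq\{m\in M_1\otimes M_2\mid\beta(m\otimes M_3\otimes\cdots\otimes M_n)=0\}
\]
is a proper submodule. Put $Q\coloneqq(M_1\otimes M_2)/K$, and let $\nu$ be a maximal weight of $Q$. By Proposition \ref{p:two}, $V(\nu)$ occurs in $V(\lambda_1)\otimes V(\lambda_2)$. A nonzero vector of $Q_\nu$ generates a highest weight submodule $M\subset Q$ of weight $\nu$. By the definition of $K$, the form $\beta$ induces a nonzero invariant form on $M\otimes M_3\otimes\cdots\otimes M_n$. By induction, $V(\nu)\otimes V(\lambda_3)\otimes\cdots\otimes V(\lambda_n)$ has a nonzero invariant. This gives (i).
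\end{proof}

Let $Y(\g)$ be the Yangian of $\g$, and $U_q(L\g)$ its untwisted quantum loop algebra over $\C(q)$. For $U_q(L\g)$ we consider the simple modules of type $1$ whose Drinfeld polynomials have all their roots in $\C^\times q^\Z$. This class is closed under duality.

\begin{cor}\label{c:quantum}
Let $L,L_1,\dots,L_n$ be finite-dimensional simple $Y(\g)$-modules, or finite-dimensional simple $U_q(L\g)$-modules of the class above, with highest weights $\nu,\lambda_1,\dots,\lambda_n$. If $L$ is a quotient or a submodule of $L_1\otimes\cdots\otimes L_n$, then $V(\nu)$ occurs in $V(\lambda_1)\otimes\cdots\otimes V(\lambda_n)$.
\end{cor}

\begin{proof}
Duality exchanges the two cases, so assume that $L$ is a quotient. The dual module $L_0\coloneqq L^*$ is simple of highest weight $\lambda_0\coloneqq-w_0\nu$. Evaluation gives a nonzero invariant form $\beta$ on $L_0\otimes L_1\otimes\cdots\otimes L_n$. Let $v_j\in L_j$ be a highest weight vector. By Theorem B, it suffices to obtain such a form over a current algebra.

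The Yangian has an increasing Hopf algebra filtration $(Y_k)_{k\ge0}$ with $Y_0=U(\g)$, whose associated graded Hopf algebra is $U(\g\otimes\C[t])$; see \cite[Chapter 12]{CP94}. Filter $L_j$ by the subspaces $Y_kv_j$. Then $\operatorname{gr}L_j$ is generated by $v_j$ and has the same weights as $L_j$. So it is a highest weight $\g\otimes\C[t]$-module of weight $\lambda_j$.

Give $\bigotimes_j L_j$ the product filtration, and let $p$ be the first step on which $\beta$ is nonzero. Then $\beta$ induces a nonzero form on the part of $\bigotimes_j\operatorname{gr}L_j$ of degree $p$, which we extend by zero to the other degrees. This form is $\g$-invariant. If $k>0$, $y\in Y_k$, and $m$ lies in step $p-k$ of the filtration, then $\beta(ym)$ is a scalar multiple of $\beta(m)=0$. Hence the form is $\g\otimes\C[t]$-invariant.

For $U_q(L\g)$, let $\mathcal O$ be the localization of $\C[q]$ at $q=1$, and let $U_{\mathcal O}$ be Lusztig's integral form over $\mathcal O$. Fundamental modules have $U_{\mathcal O}$-stable lattices \cite{Kas02}, and a shift of the spectral parameter by a unit of $\mathcal O$ preserves them. Each $L_j$ is a subquotient of a tensor product of such modules \cite[Chapter 12]{CP94}. Therefore $U_{\mathcal O}v_j$ is a lattice in $L_j$. Its reduction modulo $q-1$ is a highest weight $\g\otimes\C[t^{\pm1}]$-module of weight $\lambda_j$, and reduction is compatible with tensor products; compare \cite{CP01}. After multiplication by a suitable power of $q-1$, the form $\beta$ maps the tensor product of these lattices onto $\mathcal O$. Its reduction is the required form.
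\end{proof}

Finally, let $B\supset U^+$ be the Borel subgroup, with maximal torus $T$. Let $\mathcal L_\lambda$ be the line bundle on $G/B$ whose space of sections is $V(\lambda)^*$. Put $X\coloneqq(G/B)^n$ and $\mathcal L\coloneqq\mathcal L_{\lambda_1}\boxtimes\cdots\boxtimes\mathcal L_{\lambda_n}$, with $G$ acting diagonally. A section of $\mathcal L\otimes(\Omega^1_X)^{\otimes k}$ is \emph{horizontal} if it vanishes whenever one of its $k$ arguments is tangent to a $G$-orbit.

\begin{cor}\label{c:tensor}
If $\mathcal L\otimes(\Omega^1_X)^{\otimes k}$ has a nonzero $G$-invariant horizontal section for some $k\ge0$, then $H^0(X,\mathcal L)^G\ne0$.
\end{cor}

\begin{proof}
Let $A=\C\oplus\C^k$, where the second summand is an ideal of square zero. Then $G(A)=G\ltimes\g^k$ is a connected algebraic group with Lie algebra $\g\otimes A$. An $A$-point of $X$ is a point of $X$ together with $k$ tangent vectors. An element of $G(A)^n$ determines such an $A$-point, and its image in $G^n$ trivializes the corresponding fiber of $\mathcal L$. Evaluating the given section defines a nonzero regular function $\Theta$ on $G(A)^n$.

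In its $j$-th argument, $\Theta$ is right invariant under $U^+(A)$ and transforms by $\lambda_j$ under right translation by $T$. It is also invariant under diagonal left translation by $G(A)$. For the subgroup $G$, this is the invariance of the section. The subgroup $\g^k$ adds to each argument a vector tangent to the orbit, so for this subgroup it is horizontality.

Hence $\Theta\in E_1\otimes\cdots\otimes E_n$, where $E_j\subset\C[G(A)]$ is a finite-dimensional space of functions with the stated behaviour under right translation, stable under left translation. The dual module $E_j^*$ is generated by evaluation at the identity. This vector has weight $\lambda_j$ and is killed by $\uu^+\otimes A$. So $\Theta$ is a nonzero invariant form on a tensor product of highest weight modules, and Theorem B applies.
\end{proof}

\end{document}
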